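\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bigO}{\mathcal O}
\newcommand{\vb}{|\!|\!|\vec\beta|\!|\!|}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\db}{\bar\partial}
\allowdisplaybreaks

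\begin{document}

\title{Toeplitz determinants with a regular potential and Fisher--Hartwig singularities: arbitrary exponents and sharp smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large $n$ asymptotics of $n\times n$ Toeplitz determinants with symbol $e^{-nV}e^{W}\omega$, where the equilibrium measure of $V$ has a positive continuous density on the unit circle and $\omega$ has Fisher--Hartwig singularities with arbitrary complex jump exponents. The result is a sum of Basor--Tracy type. For jump exponents with $|\re\beta_k|<3/4$ it holds for $V\in H^{3/2}$ and $W\in H^{1/2}$ whenever its constant term is defined. For larger exponents more smoothness is needed, and we find the exact threshold. We also obtain a smaller error term for smooth data, and asymptotics that are uniform when any number of singularities merge. This extends, and corrects the constant in, a theorem of Blackstone, Charlier and Lenells. The smoothness threshold appears to be new for $V=0$ as well.
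\end{abstract}

\section{Introduction}

This paper concerns the behavior as $n\to\infty$ of
\begin{equation}\label{Dn}
D_n(\vec\alpha,\vec\beta,V,W):=D_n[f]:=\det(f_{j-k})_{j,k=0}^{n-1},\qquad f=e^{-nV}e^{W}\omega .
\end{equation}
For a function $g$ on the unit circle $\T$ we write $g_\ell$ for its Fourier coefficients, and we put $g_+=\sum_{\ell\ge1}g_\ell z^\ell$ and $g_-=\sum_{\ell\le-1}g_\ell z^\ell$. The function $W$ is complex-valued. The potential $V$ is real-valued, and we call it \emph{regular} if
\begin{equation}
\psi(z)=\frac1{2\pi}\Big(1-\sum_{\ell\in\Z}|\ell|V_\ell z^\ell\Big)
\end{equation}
is the Fourier series of a continuous, strictly positive function. In that case $d\mu_V=\psi(e^{i\theta})d\theta$ is the equilibrium measure of $V$, and $F(\theta)=\theta-2\im V_+(e^{i\theta})$ satisfies $F'=2\pi\psi$. We measure the smoothness of $V$ and $W$ by
\begin{equation}
\varepsilon_n=\Big(\sum_{|\ell|\ge n}|\ell|\big(|W_\ell|^2+n^2|V_\ell|^2\big)\Big)^{1/2}.
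\end{equation}
If $V\in H^{s+1}$ and $W\in H^s$ with $s\ge\frac12$, then $\varepsilon_n=o(n^{1/2-s})$.

The singularities lie at $t_k=e^{i\theta_k}$, $k=0,\dots,m$. With principal branches,
\begin{equation}
\omega(z)=\prod_{k=0}^m\Big(1-\frac z{t_k}\Big)^{\gamma_k}\Big(1-\frac{t_k}z\Big)^{\delta_k},\qquad \gamma_k=\frac{\alpha_k}2+\beta_k,\quad \delta_k=\frac{\alpha_k}2-\beta_k .
\end{equation}
This is the function $\omega$ of \cite{BCL}: its $k$th factor equals $|z-t_k|^{\alpha_k}e^{i\beta_k(\theta-\theta_k-\pi)}$ for $z=e^{i\theta}$, $\theta_k<\theta<\theta_k+2\pi$.

If $\vec\nu\in\Z^{m+1}$ and $\sum\nu_k=0$, then $D_n(\vec\alpha,\vec\beta,V,W)=D_n(\vec\alpha,\vec\beta+\vec\nu,V,W)\prod_kt_k^{n\nu_k}$. Let $\mathcal M$ be the set of such $\vec\nu$ that minimize $\sum_k(\re\beta_k+\nu_k)^2$. \emph{There is no loss of generality in assuming $\vec0\in\mathcal M$}, which is equivalent to
\begin{equation}\label{norm}
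\vb:=\max_{j,k}|\re\beta_j-\re\beta_k|\le1 .
\end{equation}
If $\vb<1$, then $\mathcal M=\{\vec0\}$. If $\vb=1$, let $\iota_k$ be $1$ where $\re\beta_k$ is smallest, $-1$ where it is largest, and $0$ otherwise. Then $\mathcal M$ consists of the $\vec\nu$ with $\nu_k\in\{0,\iota_k\}$ and $\sum\nu_k=0$; see \cite{DIK1}.

Finally, let $\widehat D_n(\vec\beta)=\exp(C_1n^2+C_2n+C_3\log n+C_4)$, where
\begin{align*}
C_1&=-V_0+\sum_{\ell\ge1}\ell|V_\ell|^2,\qquad
C_2=\sum_{k}\big(\delta_kV_+(t_k)+\gamma_kV_-(t_k)\big)+\int W\,d\mu_V,\qquad C_3=\sum_k\gamma_k\delta_k,\\
C_4&=\sum_{\ell\ge1}\ell W_\ell W_{-\ell}-\sum_k\big(\delta_kW_+(t_k)+\gamma_kW_-(t_k)\big)-\sum_{j\ne k}\gamma_j\delta_k\log\Big(1-\frac{t_k}{t_j}\Big)+\sum_k\gamma_k\delta_k\log\big(2\pi\psi(t_k)\big).
\end{align*}
Our main result is the following.

\begin{theorem}[Large $n$ asymptotics of $D_n$]\label{main}
Let $t_0,\dots,t_m$ be distinct, let $\re\alpha_k>-1$, and let $\beta_k\in\mathbb C$ be normalized by \eqref{norm}. Put $\beta_{\max}=\max_k|\re\beta_k|$ and let $s$ satisfy
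\begin{equation}\label{s}
s\ge\max\{\tfrac12,\,2\beta_{\max}-1\},\qquad (s,\beta_{\max})\ne(\tfrac12,\tfrac34).
\end{equation}
Suppose that $V$ is regular, that $\varepsilon_n=o(n^{1/2-s})$, and that the series $W_\pm(t_k)$ converge. Then, as $n\to\infty$,
\begin{equation}\label{asymp}
\frac{D_n(\vec\alpha,\vec\beta,V,W)}{\widehat D_n(\vec\beta)}=\sum_{\vec\nu\in\mathcal M}\frac{\widehat D_n(\vec\beta+\vec\nu)}{\widehat D_n(\vec\beta)}\prod_{k=0}^mt_k^{n\nu_k}\frac{G(1+\gamma_k+\nu_k)G(1+\delta_k-\nu_k)}{G(1+\alpha_k)}+o(1),
\end{equation}
where $G$ is Barnes' $G$-function. If the series $W_\pm$ converge uniformly, then \eqref{asymp} is uniform on compact sets of $(\vec\alpha,\vec\beta,\vec t\,)$ that satisfy the hypotheses and $\vb<1$. If $V,W\in C^\infty$, then on such sets the error term is
\begin{equation}\label{rate}
\bigO\big(n^{-1}+n^{2\vb-2}\big).
\end{equation}
\end{theorem}

Each term of the sum has modulus independent of $n$. For $s=\frac12$, the assumptions on $W$ say only that $W\in H^{1/2}$ and that $C_4$ is defined. For $s>\frac12$, the series $W_\pm$ automatically converge uniformly. The error is holomorphic in $\vec\alpha$ and $\vec\beta$, so by Cauchy's formula \eqref{rate} can be differentiated, at the cost of a factor $\log n$ for each $\beta$-derivative.

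\begin{remark}
Blackstone, Charlier and Lenells \cite[Theorem 1.1]{BCL} treat analytic $V,W$ and $\beta_{\max}<\frac12$, with error $\bigO(n^{-1+2\beta_{\max}})$. In their formula (we refer to the arXiv version), the factor $\log(2\pi\psi(t_k))$ in $C_4$ is replaced by $1-1/(2\pi\psi(t_k))$. The logarithm is the correct factor. Indeed, take $V=2\log|1-az|$ with $0<a<1$, $W=0$, $m=0$, $t_0=1$, $\alpha_0=2$, $\beta_0=0$. Then $e^{-nV}$ is a Bernstein--Szeg\H o weight, and the Christoffel--Darboux formula gives exactly
\[
D_n=(1-a^2)^{-n^2}(1-a)^{2n}\big(1+2\pi\psi(1)n\big),\qquad 2\pi\psi(1)=\tfrac{1+a}{1-a}.
\]
The discrepancy arises in the term $I_{3,s}$ of \cite[Section 4]{BCL}, whose denominator should contain the density of the interpolated potential in place of $\psi$.
\end{remark}

The smoothness assumptions are sharp in the following sense.

\begin{theorem}[Sharpness]\label{sharp}
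{\rm(i)} For regular $V$, we have $e^{-C_1n^2}D_n[e^{-nV}]\to1$ if and only if $n^2\sum_{|\ell|\ge n}|\ell||V_\ell|^2\to0$.

{\rm(ii)} Let $m=0$, $t_0=1$, $V=0$, $\beta_0\ge\frac34$ and $\alpha_0=2\beta_0$. There is a function $W$ with absolutely convergent Fourier series for which \eqref{asymp} is false, although $\varepsilon_n=\bigO(n^{1/2-s})$ with $s=2\beta_0-1$ if $\beta_0>\frac34$, and $\varepsilon_n\to0$ if $\beta_0=\frac34$.
\end{theorem}

For $s<\frac12$ the series in $C_4$ can diverge. So, for every value of $\beta_{\max}$, \eqref{s} is exactly the set of $s$ for which Theorem \ref{main} is true.

Our last theorem allows the $t_k$ to be arbitrary and to depend on $n$. Put $N_k=2\pi\psi(t_k)n$. Let $\widetilde D_n$ be obtained from $\widehat D_n(\vec\beta)$ by truncating the series $W_\pm(t_k)$ to $|\ell|\le n$, and by replacing $C_3\log n$ and the last two sums in $C_4$ by
\[
-\sum_{j,k=0}^m\gamma_j\delta_k\log\big(1-e^{-1/N_j}t_k/t_j\big).
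\]
Write $\mathcal R_n(\vec\theta;V,W)=D_n(\vec\alpha,\vec\beta,V,W)/\widetilde D_n$.

\begin{theorem}[Merging singularities]\label{merge}
Suppose that $\re\sum_{k\in S}\alpha_k>-1$ and $|\re\sum_{k\in S}\beta_k|<\frac12$ for every $S\subset\{0,\dots,m\}$. Let $V$ be regular and $\varepsilon_n\to0$. Then $\mathcal R_n$ is bounded and, uniformly for $\vec\theta\in\R^{m+1}$,
\begin{equation}\label{unfold}
\mathcal R_n(\theta_0,\dots,\theta_m;V,W)=\mathcal R_n\big(F(\theta_0),\dots,F(\theta_m);0,0\big)+o(1).
\end{equation}
If the points split into clusters, so that $N_j(\theta_k-\theta_j)$ converges within each cluster and $n|t_j-t_k|\to\infty$ between clusters, then $\mathcal R_n$ converges to a product over the clusters. Each factor depends only on the exponents and the limiting positions in its cluster.
\end{theorem}

Two limitations remain. If $G$ vanishes in every term of \eqref{asymp}, we obtain only an upper bound for $D_n$. We also do not treat densities $\psi$ with zeros. The formula changes there: for $V=-\cos\theta$, the limit in Theorem \ref{sharp}(i) is the value of the Tracy--Widom distribution function at $0$ \cite{BDJ}.

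\subsection{History and related work}

For $V=0$ and $\omega=1$, \eqref{asymp} is the strong Szeg\H o theorem, which holds for all $W\in H^{1/2}$ \cite{Jo}. For $V=0$ and $\vb<1$ it is the conjecture of Fisher and Hartwig \cite{FH}, proved in increasing generality by Widom \cite{Wi}, Basor \cite{Ba}, B\"ottcher and Silbermann \cite{BS} and Ehrhardt \cite{Eh}. The sum over $\mathcal M$ was conjectured by Basor and Tracy \cite{BT} and proved for $V=0$ by Deift, Its and Krasovsky \cite{DIK1}. In \cite{DIK2} these authors treat all $\vb<1$ under the condition $\sum|\ell|^{s'}|W_\ell|<\infty$, where
\[
s'>\frac{1+\sum_k\big[(\im\alpha_k)^2/4+(\re\beta_k)^2\big]}{1-\vb},
\]
and they obtain the error $\bigO(n^{\vb-1})$ for smooth $W$. Theorem \ref{main} improves both statements. We know of no earlier Fisher--Hartwig formula that covers $W\in H^{1/2}$. Bradinoff and Duits \cite{BD} recently bounded the coefficients of $\log D_n[e^{tW}]$ for a class of $W$ with $W_\ell=\bigO(1/|\ell|)$.

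For $V=0$, two merging singularities are described by Painlev\'e V \cite{CK}, and Fahs \cite{Fa} obtained estimates up to bounded factors for any number of them. Formula \eqref{unfold} transfers such results to regular potentials. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} prove Fisher--Hartwig asymptotics for circular $\beta$-ensembles without potential, including microscopic limits for positive root exponents.

The closest work with $V\ne0$ is \cite{BCL}. Hankel analogues are in \cite{BWW,Ch}, and Coulomb gases on a Jordan curve in an external potential are studied in \cite{JW}.

Our proof does not use Riemann--Hilbert problems, and it borrows several known ideas. We combine the Geronimo--Case--Borodin--Okounkov formula \cite{GC,BO,BW} with the representation of Toeplitz determinants by integrable operators \cite{De}. We deform contours with non-analytic extensions, as McLaughlin and Miller \cite{MM} did for orthogonal polynomials. This leads to an integrable operator on a planar region, of a kind considered in \cite{BGO}. The splitting into local factors is in the spirit of Basor's localization theorem \cite{Ba2}. The universal constants are identified from the case $V=0$ in \cite{DIK1}.

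\subsection{Application: the determinantal point process on the circle}

Let $\phi_1,\dots,\phi_n\in[0,2\pi)$ have joint density proportional to $\prod_{j<k}|e^{i\phi_j}-e^{i\phi_k}|^2\prod_je^{-nV(e^{i\phi_j})}$. Fix $t=e^{i\theta}$ with $0<\theta<2\pi$, and let $\mathsf N_n$ be the number of $\phi_j$ in $[0,\theta]$. The function $\E e^{2\pi i\beta\mathsf N_n}$ has period $1$ in $\beta$, so the next result covers all complex $\beta$.

\begin{corollary}\label{cor}
Let $V$ be regular with $n^2\sum_{|\ell|\ge n}|\ell||V_\ell|^2\to0$. Put $\mu=\int_0^\theta d\mu_V$ and $\Lambda_n=2\pi n|t-1|\sqrt{\psi(1)\psi(t)}$. For $|\re\beta|\le\frac12$,
\[
\E e^{2\pi i\beta\mathsf N_n}=\sum_{b\in\beta+\Z,\ |\re b|\le1/2}e^{2\pi ibn\mu}\Lambda_n^{-2b^2}G(1+b)^2G(1-b)^2+o\big(|e^{2\pi i\beta n\mu}n^{-2\beta^2}|\big).
\]
Moreover, with $\gamma_{\rm E}$ denoting Euler's constant,
\[
\operatorname{Var}\mathsf N_n=\frac{\log\Lambda_n+1+\gamma_{\rm E}}{\pi^2}+o(1),\qquad
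\operatorname{Var}\sum_j\log|e^{i\phi_j}-t|=\frac{\log(2\pi\psi(t)n)+1+\gamma_{\rm E}}2+o(1).
\]
\end{corollary}

\section{Fredholm determinant identity for $D_n$}

We write $z=e^{i\zeta}$, $\zeta=x+iy$, $\db=\frac12(\partial_x+i\partial_y)$, and we regard functions on $\T$ as periodic functions of $x$. For a kernel $K$ and a complex measure $\sigma$, let
\[
\Det(K,\sigma)=\sum_{j\ge0}\frac1{j!}\int\det\big[K(\zeta_a,\zeta_b)\big]_{a,b=1}^j\,d\sigma(\zeta_1)\cdots d\sigma(\zeta_j).
\]
Let $P$ be the orthogonal projection of $L^2(\T)$ onto the span $H_+$ of the $z^\ell$, $\ell\ge0$. Let $Q=I-P$, with range $H_-$. If $\sum(|w_\ell|+|\ell||w_\ell|^2)<\infty$, the formula of \cite{GC,BO,BW} states that
\begin{equation}\label{BO}
D_n[e^w]=e^{nw_0+\sum_{\ell\ge1}\ell w_\ell w_{-\ell}}\det(I-\sB\sA),\qquad \sA=QvP,\quad\sB=Pv^{-1}Q,\quad v=z^ne^{w_+-w_-}.
\end{equation}

Now let $w$ be a Laurent polynomial. Let $\Theta$ be a smooth function on a strip $|y|\le y_0$ such that $\Theta-in\zeta/2$ is $2\pi$-periodic, $2\Theta=inx+w_+-w_-$ on $\R$, and $\db\Theta=0$ near $\R$. Put $p=e^{\Theta}\mathbf 1_{y\ge0}$, $q=e^{-\Theta}\mathbf 1_{y\le0}$, and
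\begin{equation}\label{K}
K(\zeta,\zeta')=C(\zeta,\zeta')\big(q(\zeta)p(\zeta')-p(\zeta)q(\zeta')\big),\qquad C(\zeta,\zeta')=\frac1{2\pi(1-e^{i(\zeta-\zeta')})}.
\end{equation}
On the diagonal, $K$ equals $\Theta'(x)/(\pi i)$ if $y=0$, and $0$ otherwise. For $\varphi\in L^1(\T)$, define on one period of the strip
\begin{equation}\label{sigma}
d\sigma=\varphi\,dx|_{y=0}-4i\,\db\Theta\,dx\,dy-dx|_{|y|=y_0}.
\end{equation}
The kernel is bounded on the support of $\sigma$. A shift by $2\pi$ multiplies $(p,q)$ by $(-1)^n$, so $\Det(K,\sigma)$ does not depend on the choice of period.

\begin{proposition}\label{identity}
$D_n[e^w(1+\varphi)]=e^{nw_0+\sum_{\ell\ge1}\ell w_\ell w_{-\ell}}\Det(K,\sigma)$.
\end{proposition}

\begin{proof}
We may take $w_0=0$. Both sides are continuous in $\varphi\in L^1$, so we may take $\varphi$ smooth. If $w$ and $\Theta-in\zeta/2$ are multiplied by $\lambda$, both sides are entire in $\lambda$. So we may also assume that $D_n[e^w]\ne0$. Then $I-\sB\sA$ is invertible, and we put $R=(I-\sB\sA)^{-1}P$. On $H_+$, this is the inverse of $Pv^{-1}PvP$.

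Let $-\sigma_\pm$ be the restriction of $\sigma$ to $\pm y>0$. For $g$ periodic and holomorphic in the upper, respectively lower, half of the strip, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_0^{2\pi}vg\,dx=\int p^2g\,d\sigma_+,\qquad\text{respectively}\qquad\int_0^{2\pi}v^{-1}g\,dx=\int q^2g\,d\sigma_- .
\end{equation}
The kernel of $P$ is $C(\zeta,x')$ for $y>0$, and that of $Q$ is $-C(\zeta,x')$ for $y<0$. Define $a_2h=p\,Ph$ on the support of $\sigma_+$ and $b_2h=q\,Qh$ on the support of $\sigma_-$. These operators are trace class, since the supports avoid $\R$. Define also
\[
a_1g=-\int C(\cdot,\zeta)p(\zeta)g(\zeta)\,d\sigma_+(\zeta)\in H_-,\qquad b_1g=\int C(\cdot,\zeta)q(\zeta)g(\zeta)\,d\sigma_-(\zeta)\in H_+ .
\]
By \eqref{stokes}, $\sA=a_1a_2$ and $\sB=b_1b_2$. With respect to the decomposition into $y>0$, $y<0$ and $y=0$, the operator $g\mapsto\int K(\cdot,\zeta)g(\zeta)\,d\sigma(\zeta)$ is the trace class operator
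\[
\begin{pmatrix}0&a_2b_1&-a_2q\varphi\\ b_2a_1&0&-b_2p\varphi\\ qa_1&pb_1&(qPp-pPq)\varphi\end{pmatrix}.
\]
Add the identity. The upper left $2\times2$ block then has determinant $\det(I-\sB\sA)$. We compute its Schur complement using $a_1(I-a_2\sB a_1)^{-1}a_2=\sA R$ and $b_1(I-b_2\sA b_1)^{-1}b_2=R\sB$. The result is $I+\widetilde\Pi\varphi$, where
\[
\widetilde\Pi=qPp-pPq+q\sA Rq-q\sA R\sB p-pR\sB\sA q+pR\sB p .
\]
Since $R\sB\sA=R-P$, we have $\widetilde\Pi=q\Pi p$ with
\[
\Pi=P-(v-\sA)R(v^{-1}-\sB)=P-PvRv^{-1}P .
\]

Let $P_n$ be the projection onto the space $\mathcal P_n$ of polynomials of degree less than $n$. Let $T_n=P_ne^wP_n$ on $\mathcal P_n$, and $\Pi'=e^{w_+}T_n^{-1}P_ne^{w_-}$. The range of $\Pi$ lies in $\{h\in H_+:v^{-1}h\in H_-\}=e^{w_+}\mathcal P_n$, where $\Pi'$ is the identity. The range of $I-\Pi$ lies in $H_-+vH_+$, where $\Pi'$ vanishes. Hence $\Pi'=\Pi'\Pi=\Pi$, and
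\[
\det(I+\widetilde\Pi\varphi)=\det(I+T_n^{-1}P_ne^w\varphi P_n)=D_n[e^w(1+\varphi)]/D_n[e^w].
\]
The claim now follows from \eqref{BO}.
\end{proof}

\section{Asymptotic analysis of the Fredholm determinant}

We treat two settings at once.
\begin{itemize}
\item[(S)] The hypotheses of Theorem \ref{main} hold, the parameters $(\vec\alpha,\vec\beta,\vec t\,)$ stay in a compact set, and the partial sums of $W_\pm(t_k)$ are uniformly bounded.
\item[(M)] The hypotheses of Theorem \ref{merge} hold, $\vec\theta$ is arbitrary, and $s=\frac12$.
\end{itemize}
The \emph{smooth case} is (S) with $V,W\in C^\infty$. All estimates are for large $n$ and are uniform in the parameters. The letter $M$ denotes an arbitrarily large fixed number, $c$ and $C$ denote positive constants, and $|x|_*$ is the distance from $x$ to $2\pi\Z$. We put
\[
b_k=\re\beta_k,\qquad\langle x\rangle=1+n\min_k|x-\theta_k|_*,\qquad\Delta=1+n|x-x'|_* .
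\]
We divide the circle into $n$ equal arcs $I$, called cells, and let $\langle I\rangle$ be the minimum of $\langle x\rangle$ on $I$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{block}
\sum_{J\le|\ell|<2J}\big(|W_\ell|+J|V_\ell|\big)\le2\varepsilon_J .
\end{equation}

\subsection{Regularization of the symbol}

Fix an even smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For periodic $g$, put
\[
g^{(N)}(\zeta)=\sum_\ell\chi(\ell/N)\chi(\ell y)g_\ell e^{i\ell\zeta}.
\]
This function is holomorphic for $|y|<1/(2N)$. Let $L(x)=\log(1-e^{ix})$ and, with $Z=X+iY$,
\[
\mathcal L(Z)=-\int_0^\infty\chi(\xi)\big(\chi(\xi Y)e^{i\xi Z}-1\big)\frac{d\xi}\xi,\qquad
\mathcal J(X)=-\int_0^\infty(1-\chi(\xi))e^{i\xi X}\frac{d\xi}\xi .
\]

\begin{lemma}\label{Llemma}
Let $N\asymp n$ and $|y|\le1$.
\begin{itemize}
\item[\rm(a)] $L(x)-L^{(N)}(x)=\sum_{j\in\Z}\mathcal J(N(x+2\pi j))$. Here $\mathcal J(X)=\log|X|+\bigO(1)$ for $|X|\le1$, and $\mathcal J(X)=\bigO(|X|^{-M})$ for $|X|\ge1$. In particular, $L^{(N)}(x)=\log(n^{-1}+|x|_*)+\bigO(1)$.
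\item[\rm(b)] $\db L^{(N)}(\zeta)=N\sum_{j\in\Z}(\db\mathcal L)(N(\zeta+2\pi j))$, and $|\db\mathcal L(Z)|\lesssim\mathbf 1_{|Y|\ge1/2}|Y|^{-1}(1+|X/Y|)^{-M}$.
\item[\rm(c)] $|\nabla L^{(N)}(\zeta)|\lesssim(n^{-1}+|y|+|x|_*)^{-1}$.
\item[\rm(d)] $L^{(N)}(Z/N)-L^{(N)}(0)=\mathcal L(Z)+\bigO((1+|Z|)^2/N)$, and $L^{(N)}(0)+\log N$ converges.
\end{itemize}
\end{lemma}

\begin{proof}
The identities in (a) and (b) are Poisson summation. The bounds follow by integration by parts, in (b) from $\db\mathcal L=-\frac i2\int_0^\infty\chi(\xi)\chi'(\xi Y)e^{i\xi Z}d\xi$. For (c), the series for $\partial_xL^{(N)}$ has $\bigO(1/(n^{-1}+|y|))$ terms, and its coefficients are bounded and have bounded variation. Estimate it both trivially and by Abel summation, and use (b) for $\partial_y$. In (d), the left side is a Riemann sum of mesh $1/N$ for $\mathcal L(Z)$, and the derivative of the integrand is $\bigO((1+|Z|)^2)$. The last claim follows from $L^{(N)}(0)=-\sum_{\ell\ge1}\chi(\ell/N)/\ell$.
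\end{proof}

We apply Proposition \ref{identity} with
\begin{align}
w&=(W-nV)^{(n)}+\sum_k\big(\gamma_kL^{(N_k)}(x-\theta_k)+\delta_kL^{(N_k)}(\theta_k-x)\big),\label{w}\\
2\Theta&=inF^{(n)}+U+2\Theta^\FH,\qquad2\Theta^\FH=\sum_k\big(\gamma_kL^{(N_k)}(\zeta-\theta_k)-\delta_kL^{(N_k)}(\theta_k-\zeta)\big),\notag
\end{align}
where $F^{(n)}:=\zeta+i(V_+-V_-)^{(n)}$ and $U:=(W_+-W_-)^{(n)}$. Note that the $k$th singularity is regularized at the scale $1/N_k$, which is proportional to the local spacing of the particles. We have $f=e^w(1+\varphi)$ with $1+\varphi=e^h(1+\varphi^\FH)$, where
\begin{align*}
h&=(W-nV)-(W-nV)^{(n)},\\
1+\varphi^\FH&=\exp\sum_k\Big(\gamma_k(L-L^{(N_k)})(x-\theta_k)+\delta_k(L-L^{(N_k)})(\theta_k-x)\Big).
\end{align*}
Accordingly we split
\[
\sigma=\sigma^\FH+\sigma^\rem,\qquad d\sigma^\FH=\varphi^\FH dx|_{y=0}-4i\,\db\Theta^\FH dx\,dy .
\]
Both parts are supported in $\{y=0\}\cup\{|y|\ge c/n\}$.

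It remains to choose $y_0$. Put $\eta=n^{-1}+|y|$. The functions $\partial_xF^{(n)}$ and $\db F^{(n)}$ are obtained from $2\pi\psi$ by Fourier multipliers $g(\eta\ell)$, where $g$ lies in a bounded subset of $C_c^\infty$, and $g(0)=1$ and $g(0)=0$ respectively. Since $\psi$ is continuous,
\begin{equation}\label{gradF}
\partial_xF^{(n)}(\zeta)\to2\pi\psi(e^{ix}),\qquad\partial_yF^{(n)}(\zeta)\to2\pi i\psi(e^{ix})\qquad\text{uniformly as }\eta\to0 .
\end{equation}
The errors are $\bigO(\eta)$ in the smooth case. As $F^{(n)}$ is real on $\R$, we can fix $y_0\le1$ such that $y^{-1}\im F^{(n)}(\zeta)\ge\pi\min\psi$ for $0<|y|\le y_0$. By \eqref{block}, we also have
\begin{equation}\label{gradU}
|\nabla U|\lesssim\sum_{|\ell|\le2n}|\ell||W_\ell|=o(n).
\end{equation}

\subsection{Bounds on the kernel}

Let $r(x)=|v(x)|$ and
\[
E(x,x')=\Delta^{-2}\Big(\frac{r(x)}{r(x')}+\frac{r(x')}{r(x)}\Big).
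\]

\begin{lemma}\label{Klemma}
On the supports of $\sigma^\FH$ and $\sigma^\rem$, we have $|K(\zeta,\zeta')|^2\lesssim n^2E(x,x')e^{-cn(|y|+|y'|)}$.
\end{lemma}

\begin{proof}
The restriction of $U+2\Theta^\FH$ to $\R$ is a trigonometric polynomial of degree $\bigO(n)$, whose coefficients have bounded $\ell^1$ norm on each dyadic block. Since $|\chi(\ell y)e^{-\ell y}-1|\lesssim\min(1,|\ell y|)$, the values of $U+2\Theta^\FH$ at $\zeta$ and at $x$ differ by $\bigO(\log(2+n|y|))$. By the choice of $y_0$,
\[
|p(\zeta)|^2\lesssim r(x)e^{-cn|y|},\qquad|q(\zeta)|^2\lesssim r(x)^{-1}e^{-cn|y|}.
\]
Suppose that $K(\zeta,\zeta')\ne0$. Then $|C(\zeta,\zeta')|\lesssim n/\Delta$, unless $y=y'=0$ and $\Delta\le2$. In that case $|K|\lesssim n$, because $|\Theta'|\lesssim n$ on $\R$ by \eqref{gradF}, \eqref{gradU} and Lemma \ref{Llemma}(c).
\end{proof}

The threshold \eqref{s} comes from the next lemma.

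\begin{lemma}\label{Elemma}
{\rm(i)} The matrix $(\sup_{I\times I'}E)_{I,I'}$ has norm $\bigO(n^{s-1/2})$ on $\ell^2$.

{\rm(ii)} In {\rm(S)}, $E\lesssim(\langle x\rangle\langle x'\rangle)^{M_0}$ for some $M_0$. The bound improves by a factor $n^{2\vb-2}$ if the singularities nearest to $x$ and $x'$ are different. In {\rm(M)}, $E\lesssim\Delta^{-c}$.
\end{lemma}

\begin{proof}
If $s>\frac12$, put $B=(s+1)/2$ and $\epsilon=0$. If $s=\frac12$, choose $B\in(\frac12,\frac34)$ with $B\ge\beta_{\max}$, and a small $\epsilon>0$ with $B+\epsilon<\frac34$. Then
\begin{equation}\label{U}
|U(x)-U(x')|\le C+\epsilon\log\Delta,\qquad\text{and in (S) also}\qquad|U(x)|\le C+\epsilon\log\langle x\rangle .
\end{equation}
Indeed, $U$ is bounded if $s>\frac12$. If $s=\frac12$, apply \eqref{block} and $\varepsilon_J\to0$ to $\sum_{|\ell|\le2n}|W_\ell|\min(2,|\ell||x-x'|_*)$, and note that $U(\theta_k)$ is bounded in (S). By Lemma \ref{Llemma}(a),
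\begin{equation}\label{r}
r(x)\asymp e^{\re U(x)}\prod_k\big(n^{-1}+|x-\theta_k|_*\big)^{2b_k}.
\end{equation}

In (S), let $\theta_k$ and $\theta_l$ be nearest to $x$ and $x'$. Then
\begin{equation}\label{rS}
r(x)/r(x')\asymp e^{\re(U(x)-U(x'))}(\langle x\rangle/n)^{2b_k}(n/\langle x'\rangle)^{2b_l},
\end{equation}
and $n\lesssim\langle x\rangle+\Delta$ if $k\ne l$. This gives (ii) in (S). In (M), the numbers $\lambda=2\sum\max(-b_k,0)$ and $\lambda'=2\sum\max(b_k,0)$ are less than $1$, and \eqref{r} gives
\begin{equation}\label{rM}
r(x)/r(x')\lesssim\Delta^\epsilon(1+\Delta/\langle x\rangle)^\lambda(1+\Delta/\langle x'\rangle)^{\lambda'}.
\end{equation}
This gives (ii) in (M).

For (i), let $d_1\le d_2$ be the two numbers $\langle x\rangle,\langle x'\rangle$. If $\Delta\le d_2/2$, each factor of the product in \eqref{r} has comparable values at $x$ and $x'$. Hence $E\lesssim\Delta^{-3/2}$, and this bound defines a bounded matrix. If $\Delta>d_2/2$, then
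\[
\frac{r(x)}{r(x')}\lesssim d_2^{2\epsilon}\Big(\frac\Delta{\langle x\rangle}\Big)^\lambda\Big(\frac\Delta{\langle x'\rangle}\Big)^{\lambda'}\quad\text{for some }\lambda,\lambda'\in[0,2B]\text{ with }\lambda+\lambda'\le\max(2,2B).
\]
In (M) this follows from \eqref{rM}, after increasing $\lambda$ and $\lambda'$ by $\epsilon$. In (S) it follows from \eqref{U} and \eqref{rS}, with $\lambda=\max(-2b_k,0)$ and $\lambda'=\max(2b_l,0)$. Here we use \eqref{norm}, and the fact that $\Delta\asymp n$ if $k\ne l$. Therefore
\[
E\lesssim d_2^{2\epsilon}\Delta^{-2}\Big(\frac\Delta{d_1}\Big)^{2B}\Big(\frac\Delta{d_2}\Big)^{\max(2-2B,0)}\lesssim d_1^{-2B}d_2^{2\epsilon}\big(d_2^{2B-2}+n^{2B-2}\big).
\]
Each unit interval contains $\bigO(1)$ of the numbers $\langle I\rangle$. So the squared Hilbert--Schmidt norm of this part is at most a constant times
\[
\sum_{d_1\ge1}d_1^{-4B}\sum_{d_2\le Cn}d_2^{4\epsilon}\big(d_2^{4B-4}+n^{4B-4}\big)\lesssim n^{2s-1}.\qedhere
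\]
\end{proof}

\subsection{Removing the rough part}

For a measure $\varsigma$ and any fixed $c>0$, put $a_I(\varsigma)=n\int_{x\in I}e^{-cn|y|}d|\varsigma|$.

\begin{lemma}\label{Slemma}
We have $a_I(\sigma^\FH)\lesssim\langle I\rangle^{-M}$, $\|a(\sigma^\rem)\|_{\ell^2}=o(n^{1/2-s})$ and $\int K(\zeta,\zeta)\,d\sigma^\rem\to0$. In the smooth case, the last two quantities are $\bigO(n^{-M})$.
\end{lemma}

\begin{proof}
By Lemma \ref{Llemma}(a), $|1+\varphi^\FH|\lesssim\prod_k\min(1,n|x-\theta_k|_*)^{\re\alpha_k}$, and $|\varphi^\FH|\lesssim\langle x\rangle^{-M}$ when $\langle x\rangle\ge2$. Hence, for some $p_0>1$,
\begin{equation}\label{Lp}
n\int_I|\varphi^\FH|^{p_0}dx\lesssim\langle I\rangle^{-M}.
\end{equation}
In (M) this uses H\"older's inequality and $\sum\min(\re\alpha_k,0)>-1$. Together with Lemma \ref{Llemma}(b), \eqref{Lp} gives the first claim.

The measure $\sigma^\rem$ has three parts. The part on $|y|=y_0$ contributes $\bigO(e^{-cny_0})$ to each $a_I$.

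The area part has density $-2i\,\db(inF^{(n)}+U)$. It vanishes for $|y|<1/(2n)$, and at height $y$ it contains only frequencies $1/|y|\le|\ell|\le2/|y|$. By Parseval's identity, its $L^2(dx)$ norm is $\bigO(|y|^{-1/2}(1+n|y|)\varepsilon_{\lceil1/|y|\rceil})$. By the Cauchy--Schwarz and Minkowski inequalities, its contribution to $\|a\|_{\ell^2}$ is at most a constant times
\[
\int_{1/2}^{ny_0}e^{-cY}(1+Y)Y^{-1/2}\varepsilon_{\lceil n/Y\rceil}\,dY=o(n^{1/2-s}),
\]
where the last step is dominated convergence.

The part on $y=0$ has density $(e^h-1)(1+\varphi^\FH)$. Put
\[
e_I^2=n\int_I|h|^2dx+\iint_{I\times I}\frac{|h(x)-h(x')|^2}{|x-x'|^2}dx\,dx' .
\]
Since $h$ contains only frequencies $|\ell|\ge n$, we have $\sum_Ie_I^2\lesssim\sum|\ell||h_\ell|^2\lesssim\varepsilon_n^2$. The mean oscillation of $h$ on any subinterval of $I$ is at most $e_I$. The John--Nirenberg inequality therefore gives $(n\int_I|h|^j)^{1/j}\le Cje_I$ for all $j\ge1$. As $e_I$ is small, we can sum the exponential series and obtain, for each fixed $j$,
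\[
\Big(n\int_I|e^h-1|^jdx\Big)^{1/j}\lesssim e_I,\qquad n\int_I|e^h-1-h|\,dx\lesssim e_I^2 .
\]
By H\"older's inequality and \eqref{Lp}, this part contributes $\bigO(e_I)$ to $a_I$. This proves the second claim.

Finally, since $|\Theta'|\lesssim n$,
\[
\pi i\int K(\zeta,\zeta)\,d\sigma^\rem=\int_0^{2\pi}\Theta'h\,dx+\bigO\Big(\sum_I\big(e_I^2+e_I\langle I\rangle^{-1}\big)\Big).
\]
Only frequencies $n\le|\ell|\le Cn$ contribute to the integral on the right. On these frequencies, $\Theta-inx/2$ has bounded $H^{1/2}$ norm. So the whole expression is $\bigO(\varepsilon_n)$. In the smooth case $\varepsilon_n=\bigO(n^{-M})$, which gives the last statement.
\end{proof}

\begin{proposition}\label{rough}
$\Det(K,\sigma)$ is bounded and equals $\Det(K,\sigma^\FH)+o(1)$. In the smooth case the error is $\bigO(n^{-M})$.
\end{proposition}

\begin{proof}
Let $\varsigma=|\sigma^\FH|+|\sigma^\rem|$. Let $K_1$ and $K_2$ be the operators on $L^2(\varsigma)$ with kernels $K(\zeta,\zeta')\frac{d\sigma}{d\varsigma}(\zeta')$ and $K(\zeta,\zeta')\frac{d\sigma^\FH}{d\varsigma}(\zeta')$. By Lemmas \ref{Klemma}, \ref{Elemma}(i) and \ref{Slemma},
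\[
\|K_1-K_2\|_{\rm HS}^2\le\iint|K|^2\,d\varsigma\,d|\sigma^\rem|\lesssim n^{s-1/2}\|a(\varsigma)\|_{\ell^2}\|a(\sigma^\rem)\|_{\ell^2}\to0 .
\]
By Lemmas \ref{Elemma}(ii) and \ref{Slemma}, $\iint|K|^2d|\sigma^\FH|d|\sigma^\FH|$ and $\int|K(\zeta,\zeta)|\,d|\sigma^\FH|$ are bounded. In particular, $\|K_2\|_{\rm HS}$ is bounded. We have
\[
\Det(K,\sigma)=\exp\Big(\int K(\zeta,\zeta)\,d\sigma\Big)\det\nolimits_2(I+K_1),
\]
and similarly for $\sigma^\FH$ and $K_2$. The regularized determinant $\det_2$ is Lipschitz on bounded sets of Hilbert--Schmidt operators \cite[Chapter 9]{Si}. Lemma \ref{Slemma} completes the proof.
\end{proof}

\subsection{Local models}

Consider a finite set $\cC$ of indices, with exponents $\gamma_k,\delta_k$ and positions $X_k\in\R$. Define on the $Z$-plane
\begin{align*}
2\Theta_\cC&=iZ+\sum_{k\in\cC}\big(\gamma_k\mathcal L(Z-X_k)-\delta_k\mathcal L(X_k-Z)\big),\\
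d\sigma_\cC&=\Big(e^{\sum_{k\in\cC}(\gamma_k\mathcal J(X-X_k)+\delta_k\mathcal J(X_k-X))}-1\Big)dX|_{Y=0}-4i\,\db\Theta_\cC\,dX\,dY .
\end{align*}
Define $p_\cC,q_\cC,K_\cC$ from $\Theta_\cC$ as in \eqref{K}, with $C$ replaced by $\frac i{2\pi(Z-Z')}$, and put $\mathcal T_\cC=\Det(K_\cC,\sigma_\cC)$. These objects do not involve $V$ or $W$. For a single point at $X_k=0$, we write the subscript $k$ in place of $\cC$.

Every sequence of parameters has a subsequence along which the exponents and the $t_k$ converge, and the points split into clusters as in Theorem \ref{merge}. In each cluster $\cC$ we choose an index $j$ and put $\theta_\cC=\theta_j$, $N_\cC=N_j$ and $X_k=\lim N_j(\theta_k-\theta_j)$, where the angles are chosen suitably modulo $2\pi$. In (S) the clusters are single points, and for $j\ne k$ we put
\begin{equation}\label{kappa}
\kappa_{jk}=\frac{e^{\Theta(\theta_j)-\Theta(\theta_k)}}{\sqrt{N_jN_k}},\qquad\text{so that}\quad|\kappa_{jk}|\asymp n^{b_k-b_j-1}\quad\text{by \eqref{rS}}.
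\end{equation}

\begin{proposition}\label{local}
\begin{itemize}
\item[\rm(a)] In {\rm(M)}, and in {\rm(S)} with $\vb\le1-c$, we have $\Det(K,\sigma^\FH)\to\prod_\cC\mathcal T_\cC$ along such a subsequence.
\item[\rm(b)] In {\rm(S)} with fixed parameters, $\Det(K,\sigma^\FH)$ converges along any subsequence on which all $\kappa_{jk}$ converge. The limit depends only on $\vec\alpha,\vec\beta,\vec t$ and the limits of the $\kappa_{jk}$.
\item[\rm(c)] In the smooth case with $\vb\le1-c$, we have $\Det(K,\sigma^\FH)=\prod_k\mathcal T_k+\bigO(n^{-1}+n^{2\vb-2})$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u(\zeta)=C\sqrt n\,\langle x\rangle^{M_1}e^{-c_1n|y|}$, with $C,M_1$ large and $c_1>0$ small. By Lemmas \ref{Klemma}--\ref{Slemma},
\[
|K(\zeta,\zeta')|\le u(\zeta)u(\zeta'),\qquad\int u^2d|\sigma^\FH|\lesssim1 .
\]
By Hadamard's inequality, the $j$th term of the Fredholm series is at most $C^jj^{j/2}/j!$. By multilinearity, the determinant changes by $\bigO(\eta)$ if, for some $\eta\le1$, we change the kernel by at most $\eta u(\zeta)u(\zeta')$ and the measure by some $\varsigma$ with $\int u^2d|\varsigma|\le\eta$.

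In particular, by Lemma \ref{Slemma}, restricting $\sigma^\FH$ to the windows $\zeta=\theta_\cC+Z/N_\cC$, $|Z|\le R$, changes the determinant by $\bigO(R^{-M})$. On the window of $\cC$ we multiply the measure by $N_\cC$. Between the windows of $\cC$ and $\cC'$ we divide the kernel by $\sqrt{N_\cC N_{\cC'}}$. This leaves the determinant unchanged.

Fix $R$. By Lemma \ref{Llemma}(a),(b) and \eqref{Lp}, the rescaled measure converges to $\sigma_\cC$ in total variation on the window. By \eqref{gradF}, \eqref{gradU} and Lemma \ref{Llemma}(c),(d),
\begin{equation}\label{conv}
\Theta(\theta_\cC+Z/N_\cC)-\Theta(\theta_\cC)-\big(\Theta_\cC(Z)-\Theta_\cC(0)\big)\to0\qquad\text{uniformly for }|Z|\le R .
\end{equation}
The left side is holomorphic in a fixed strip around $\R$, so its derivative on $\R$ also tends to zero. Hence, within one window, the rescaled kernel converges to $K_\cC$ uniformly on the supports of the measures. The bounds involving $u$ pass to the limit, so the series $\mathcal T_\cC$ converges.

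In (a), the rescaled kernel between different windows tends to zero by Lemma \ref{Elemma}(ii). In (b), by \eqref{conv}, the rescaled kernel between the windows $j$ and $k$ is
\[
C(\theta_j,\theta_k)\big(\kappa_{kj}\,q_j(Z)p_k(Z')-\kappa_{jk}\,p_j(Z)q_k(Z')\big)+o(1).
\]
Letting $n\to\infty$ and then $R\to\infty$ proves (a) and (b).

For (c), take $R=n^{1/4}$, and multiply the kernel between different windows by $\lambda\in\mathbb C$. By Lemma \ref{Elemma}(ii), the determinant is holomorphic and bounded for $|\lambda|\le n^{1-\vb}$. It has no term linear in $\lambda$, because a permutation that sends one index to a different window does so for at least two indices. By the Schwarz lemma, its values at $\lambda=1$ and $\lambda=0$ differ by $\bigO(n^{2\vb-2})$.

At $\lambda=0$ the determinant is a product over the windows. On the $k$th window, Lemma \ref{Llemma}(a),(b) shows that the rescaled measure differs from $\sigma_k$ by $\bigO(n^{-M})$ in total variation. The left side of \eqref{conv} and its derivative on $\R$ are $\bigO((1+|Z|)^2/n)$, because $\nabla U$ is bounded and the errors in \eqref{gradF} are $\bigO(n^{-1}+|y|)$. Also,
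\[
N_k^{-1}C(\zeta,\zeta')=\frac{i}{2\pi(Z-Z')}\big(1+\bigO(|Z-Z'|/n)\big).
\]
After increasing $M_1$ and decreasing $c_1$, the perturbation estimate above applies with $\eta=\bigO(1/n)$. So the $k$th factor is $\mathcal T_k+\bigO(1/n)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{merge} and Corollary \ref{cor}}

To identify the constants, we use the following known result.

\begin{theorem}[Ehrhardt \cite{Eh}; Deift, Its and Krasovsky \cite{DIK1}]\label{known}
Let $V=0$ and $W\in C^\infty$. Let $t_0,\dots,t_m$ be fixed and distinct, $\re\alpha_k>-1$, $\vb\le1$, and $\gamma_k,\delta_k\notin\Z$ for all $k$. Then \eqref{asymp} holds.
\end{theorem}

We first evaluate the prefactor in Proposition \ref{identity}. By \eqref{w}, for $\ell\ge1$,
\begin{align*}
w_\ell&=\chi(\ell/n)(W_\ell-nV_\ell)-\ell^{-1}\textstyle\sum_k\gamma_k\chi(\ell/N_k)t_k^{-\ell},\\
w_{-\ell}&=\chi(\ell/n)(W_{-\ell}-nV_{-\ell})-\ell^{-1}\textstyle\sum_k\delta_k\chi(\ell/N_k)t_k^{\ell}.
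\end{align*}
Expand $\sum\ell w_\ell w_{-\ell}$. In the terms quadratic in $(V,W)$, removing the cutoffs costs $\bigO(\varepsilon_n^2)$. In the terms linear in $V$, removing them costs $\bigO(n\sum_{|\ell|\ge cn}|V_\ell|)$. In the terms linear in $W$, replacing them by the sharp cutoff $|\ell|\le n$ costs $\bigO(\sum_{cn\le|\ell|\le Cn}|W_\ell|)$. By \eqref{block}, these errors are $o(1)$, and they are $\bigO(n^{-M})$ in the smooth case. The remaining terms are
\[
\sum_{j,k}\gamma_j\delta_k\Big(-\log\big(1-e^{-1/N_j}t_k/t_j\big)+S_{jk}\Big),\qquad
S_{jk}=\sum_{\ell\ge1}\frac{\chi(\ell/N_j)\chi(\ell/N_k)-e^{-\ell/N_j}}\ell\Big(\frac{t_k}{t_j}\Big)^\ell .
\]
Since $\int W\,d\mu_V=W_0-\sum_\ell|\ell|W_\ell V_{-\ell}$, Propositions \ref{identity} and \ref{rough} give
\begin{equation}\label{Rn}
\mathcal R_n=\exp\Big(\sum_{j,k}\gamma_j\delta_kS_{jk}\Big)\Det(K,\sigma^\FH)+o(1),
\end{equation}
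with error $\bigO(n^{-M})$ in the smooth case. The $S_{jk}$ are bounded, and Abel summation gives $S_{jk}=\bigO(1/(n|t_j-t_k|))$. Within a cluster, $S_{jk}$ is a Riemann sum and
\begin{equation}\label{S}
S_{jk}\to\int_0^\infty\big(\chi(\xi)^2-e^{-\xi}\big)e^{i\xi(X_k-X_j)}\frac{d\xi}\xi .
\end{equation}
In particular, $S_{kk}=c_\chi+\bigO(1/n)$ for a constant $c_\chi$ that depends only on $\chi$.

\paragraph{Proof of Theorem \ref{merge}.}
Boundedness follows from \eqref{Rn} and Proposition \ref{rough}. The statement about clusters follows from \eqref{Rn}, \eqref{S} and Proposition \ref{local}(a). Now take any sequence of configurations, and pass to a subsequence that splits into clusters. Since $F$ is a $C^1$ diffeomorphism with $nF'(\theta_j)=N_j$, the points $F(\theta_k)$ with $V=0$ form the same clusters, with the same limiting positions $X_k$. Hence both sides of \eqref{unfold} have the same limit along the subsequence. This proves \eqref{unfold} uniformly. \qed

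\paragraph{Proof of Theorem \ref{main}.}
We have $\widetilde D_n=\widehat D_n(\vec\beta)(1+o(1))$, with error $\bigO(1/n)$ in the smooth case. So \eqref{Rn} becomes
\begin{equation}\label{final}
D_n/\widehat D_n(\vec\beta)=e^{c_\chi\sum_k\gamma_k\delta_k}\Det(K,\sigma^\FH)+o(1),
\end{equation}
again with error $\bigO(1/n)$ in the smooth case.

\emph{The case $\vb<1$.} Proposition \ref{local}(a) holds along every convergent sequence of parameters. Hence $\mathcal T_k$ is a continuous function of $(\alpha_k,\beta_k)$, and the right side of \eqref{final} converges locally uniformly. Comparing with Theorem \ref{known} for a single singularity and $V=W=0$, we find
\[
e^{c_\chi\gamma_k\delta_k}\mathcal T_k=\frac{G(1+\gamma_k)G(1+\delta_k)}{G(1+\alpha_k)} .
\]
This holds first for $\gamma_k,\delta_k\notin\Z$, and then in general by continuity. This proves \eqref{asymp} and its uniformity. Proposition \ref{local}(c) gives \eqref{rate}.

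\emph{The case $\vb=1$.} The error in \eqref{asymp} is holomorphic in $\vec\alpha$, and it is locally bounded by Proposition \ref{rough}. So it suffices to treat a dense set of $\vec\alpha$, and we assume that $\gamma_k,\delta_k\notin\Z$. Put $\rho_k=2\pi\psi(t_k)$ and
\[
2\tau_k=-n(V_+-V_-)(t_k)+(W_+-W_-)(t_k)-(2\beta_k+\iota_k)\log\rho_k .
\]
The real part of $\tau_k$ does not depend on $n$. For $\vec\nu\in\mathcal M$ we have $\nu_k^2=\iota_k\nu_k$. Therefore the sum in \eqref{asymp} has the form
\begin{equation}\label{sumtau}
\sum_{\vec\nu\in\mathcal M}c_n(\vec\nu)\,e^{2\sum_k\nu_k\tau_k},
\end{equation}
where the $c_n(\vec\nu)$ are bounded and independent of $V$ and $W$.

Let $\Xi_k$ be the value of $e^{\Theta(\theta_k)}$ for $V=W=0$. By \eqref{block} and Lemma \ref{Llemma}(a),(d),
\[
e^{\Theta(\theta_k)}=\Xi_k\,\rho_k^{\iota_k/2}e^{\tau_k+o(1)} .
\]
By \eqref{kappa}, $\kappa_{jk}\to0$ unless $\iota_j=1$ and $\iota_k=-1$. In that case the powers of $\rho_j$ and $\rho_k$ cancel, and
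\begin{equation}\label{kappatau}
\kappa_{jk}=\frac{\Xi_j}{n\Xi_k}e^{\tau_j-\tau_k}+o(1).
\end{equation}

Every subsequence has a further subsequence along which all $\kappa_{jk}$ converge and $e^{\tau_k}\to e^{\tau_k^*}$ for some numbers $\tau_k^*$. Choose a polynomial $W^*$ with $W^*(0)=0$ and $W^*(t_k)=2\tau_k^*$, and compare the data $(V,W)$ with $(0,W^*)$. By \eqref{kappatau}, the $\kappa_{jk}$ have the same limits for both. By \eqref{final} and Proposition \ref{local}(b), so do the left sides of \eqref{asymp}. By \eqref{sumtau}, the sums on the right differ by $o(1)$. Theorem \ref{known} gives \eqref{asymp} for $(0,W^*)$. Hence \eqref{asymp} holds for $(V,W)$ along this subsequence, and therefore along the full sequence. \qed

\paragraph{Proof of Corollary \ref{cor}.}
By Heine's identity, $\E\prod_jg(e^{i\phi_j})=D_n[e^{-nV}g]/D_n[e^{-nV}]$. For $t_0=1$, $t_1=t$, $\vec\alpha=\vec0$ and $\beta_1=-\beta_0=\beta$, we have $\prod_j\omega(e^{i\phi_j})=e^{2\pi i\beta\mathsf N_n-in\beta\theta}$. Since $F(\theta)-F(0)=2\pi\mu$, the first formula is \eqref{asymp} with $s=\frac12$. The convergence is uniform near $\beta=0$, so we may differentiate the logarithm twice there. As $(\log G)''(1)=-1-\gamma_{\rm E}$, this gives the first variance. The second follows in the same way from a single singularity at $t$ with $\beta_0=0$. \qed

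\section{Proof of Theorem \ref{sharp}}

\paragraph{Part (i).}
Sufficiency is a special case of Theorem \ref{main}. For necessity, apply \eqref{BO} with $w=-nV$. Then $v=e^{inF}$ and $\sB=\sA^*$, so
\[
e^{-C_1n^2}D_n[e^{-nV}]=\det(I-\sA^*\sA)\le e^{-a_n},\qquad a_n:=\|\sA\|_{\rm HS}^2=\sum_{\ell<0}|\ell||v_\ell|^2 .
\]
If the left side tends to $1$, then $a_n\to0$. Let $\Phi=F^{-1}$, and consider the continuous even function
\[
\mathcal U(u)=\frac1{2\pi}\int_0^{2\pi}\log\frac{|e^{i\Phi(X+u)}-e^{i\Phi(X)}|}{|e^{iu}-1|}\,dX .
\]
To find its $n$th Fourier coefficient, substitute $X=F(x)$ and $X+u=F(x')$, and use $\log|1-e^{ix}|=-\sum_{\ell\ne0}e^{i\ell x}/(2|\ell|)$. The coefficient is
\[
\frac1{2n}-\frac1{2n^2}\sum_\ell|\ell||v_\ell|^2=-\frac{a_n}{n^2},
\]
because $\sum\ell|v_\ell|^2=n$ is the winding number of $v$. Hence
\[
\mathcal U(u)-\mathcal U(0)=2\sum_{n\ge1}\frac{a_n(1-\cos nu)}{n^2}=o(u)\qquad\text{as }u\downarrow0 .
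\]
On the other hand,
\[
\mathcal U(u)-\mathcal U(0)=\frac1{2\pi}\int_0^{2\pi}\bigg(\log\Big(\frac1u\int_X^{X+u}\Phi'\Big)-\frac1u\int_X^{X+u}\log\Phi'\bigg)dX+\bigO(u^2).
\]
The logarithm is uniformly concave on the range of $\Phi'$. So the integrand is at least a constant times the variance of $\Phi'$ on $[X,X+u]$. It follows that
\[
\iint_{|X-X'|_*\le u/2}|\Phi'(X)-\Phi'(X')|^2\,dX\,dX'=o(u^2).
\]
Since $\Phi'\circ F=1/(2\pi\psi)$ and $F$ is bi-Lipschitz, the same estimate holds with $\psi$ in place of $\Phi'$. By Parseval's identity, $u\sum_{|\ell|\ge1/u}|\psi_\ell|^2=o(u^2)$. Thus
\[
n^2\sum_{|\ell|\ge n}|\ell||V_\ell|^2\le n\sum_{|\ell|\ge n}\ell^2|V_\ell|^2\to0 .\tag*{\qed}
\]

\paragraph{Part (ii).}
Here $\omega=(1-z)^\gamma$ with $\gamma=2\beta_0\ge\frac32$. We take $W=-\log g(1/z)$, where $1-g$ is a power series without constant term whose coefficients are nonnegative and sum to at most $\frac12$. Then \eqref{asymp} asserts that $D_n/g(1)^\gamma\to1$.

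If $g$ is a polynomial, apply \eqref{BO} to $(1-\varrho z)^\gamma e^W$ and let $\varrho\uparrow1$. This gives
\[
D_n/g(1)^\gamma=\det(I-\sB\sA),\qquad v=z^n(1-z)^\gamma g(1/z).
\]
The matrices are $\sA=(v_{-a-b-1})_{a,b\ge0}$ and $\sB=((v^{-1})_{a+b+1})_{a,b\ge0}$, where $v^{-1}$ is expanded as a product of series in $z$ and $1/z$. Only finitely many entries of $\sA$ are nonzero.

Fix such a polynomial $\tilde g$ with $\tilde g(1)>\frac12$, and fix $c_1,\dots,c_J\ge0$. Let
\begin{equation}\label{step}
g(\xi)=\tilde g(\xi)-n^{1-\gamma}\sum_{j=1}^Jc_j\xi^{n+j},\qquad n\ge\max(J,\deg\tilde g).
\end{equation}
Then $\sA$ is supported in a $J\times J$ corner, and $n^{\gamma-1}v_{-l}=-\sum_jc_j[z^{j-l}](1-z)^\gamma$ for $l\ge1$. As $n\to\infty$, the difference $1/g-1/\tilde g$ tends to zero in the submultiplicative norm $\sum_\ell|h_\ell|(1+\ell/n)^{\gamma-1}$ on power series $h$. Since $[z^\ell](1-z)^{-\gamma}\sim\ell^{\gamma-1}/\Gamma(\gamma)$, we get $n^{1-\gamma}(v^{-1})_l\to1/(\Gamma(\gamma)\tilde g(1))$ for each fixed $l$. The corner of $n^{1-\gamma}\sB$ thus converges to a matrix of rank one, and
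\begin{equation}\label{limit}
\frac{D_n}{g(1)^\gamma}\to1+\frac1{\Gamma(\gamma)\tilde g(1)}\sum_{j=1}^Jc_j\,[z^{j-1}](1-z)^{\gamma-2}.
\end{equation}

If $\gamma>\frac32$, take $J=1$ and $c_1=1$. If $\gamma=\frac32$, take $c_j=j^{-1/2}/H_J$, where $H_J=\sum_{j\le J}1/j$, and note that $[z^{j-1}](1-z)^{-1/2}\ge\frac12j^{-1/2}$. In both cases the limit in \eqref{limit} is at least $1+3c$, where $c=1/(6\Gamma(\gamma))$.

Starting from $\tilde g=1$, perform the step \eqref{step} repeatedly, with $n=n_i\ge2n_{i-1}$ at step $i\ge1$. If $\gamma=\frac32$, choose $J$ at step $i$ so that $H_J\ge4^i$. Take $n_i$ so large that:
\begin{itemize}
\item the added coefficients sum to at most $2^{-i-1}$;
\item the ratio in \eqref{limit} at $n_i$ is at least $1+2c$;
\item the ratios at $n_1,\dots,n_{i-1}$ change by at most $2^{-i}c$.
\end{itemize}
For the limiting series $g$, we have $D_{n_i}/g(1)^\gamma\ge1+c$ for all $i$. So \eqref{asymp} fails, while $\sum|W_\ell|\le\log2$.

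It remains to check the smoothness of $W$. If $\gamma=\frac32$, the $i$th increment has squared $H^{1/2}$ norm at most $2/H_J\le2\cdot4^{-i}$. So $g\in H^{1/2}$, and $W\in H^{1/2}$ because the logarithm is Lipschitz on the range of $g$. If $\gamma>\frac32$, put $s=\gamma-1$. The coefficients of $1-g$ of index at least $n$ sum to $\bigO(n^{-s})$. Expanding $-\log g=\sum_{j\ge1}(1-g)^j/j$, we find
\[
\sum_{\ell\ge n}|W_{-\ell}|\lesssim\sum_{j\ge1}2^{-j}(j/n)^s\lesssim n^{-s}.
\]
Summing over dyadic blocks gives $\varepsilon_n^2=\bigO(n^{1-2s})$. \qed

\end{document}
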